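# A short proof of the Mazzeo–Pacard theorem on prescribed singular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo and Pacard constructed positive solutions of $-\Delta u=u^p$ that are singular exactly on prescribed submanifolds of codimension $N$, for $\frac N{N-2}\le p<\frac{N+2}{N-2}$. We give a short, elementary proof in $L^\infty$. The flat linearized equation is solved by two explicit series, and the result is transferred to the curved problem by comparing positive kernels. The proof covers the lower endpoint, the families of solutions and the singular Yamabe problem. The submanifolds need only be $C^1$.

## 1. Introduction

Let $M$ be a compact connected smooth Riemannian $n$-manifold, possibly with boundary. Let $V\ge0$ be smooth, with $V\not\equiv0$ if $\partial M=\emptyset$. We consider
$$-\Delta u+Vu=u^p,\quad u>0\ \text{ in the interior of }M,\qquad u=0\ \text{ on }\partial M.\tag{1}$$
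The main example is a smooth bounded domain in $\mathbb R^n$ with $V=0$.

Let $G$ denote the Dirichlet Green operator of $-\Delta+V$, and also its kernel. A *solution* is a positive $u\in L^p(M)$ with $u=G(u^p)$. It satisfies (1) in distributions, also across its singular set.

Let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_K$, where the $\Sigma_i$ are compact connected $C^1$ submanifolds without boundary in the interior of $M$, of codimensions $N_i\ge3$. Points are allowed. Put $d=\operatorname{dist}(\cdot,\Sigma)$ and $a=2/(p-1)$.

**Theorem.** *Suppose that $\frac{N_i}{N_i-2}\le p<\frac{N_i+2}{N_i-2}$ for every $i$.*

**(a)** *There is a solution $u$, continuous on $M\setminus\Sigma$ and smooth in its interior, such that near $\Sigma_i$*
$$u\asymp d^{-a}\quad\text{if }p>\tfrac{N_i}{N_i-2},\qquad u\asymp d^{-a}|\log d|^{-a/2}\quad\text{if }p=\tfrac{N_i}{N_i-2}.$$
*In particular, its singular set is exactly $\Sigma$.*

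**(b)** *The solutions $\tilde u$ with $\|\tilde u/u-1\|_\infty$ small form a real-analytic manifold. Its dimension is $K$ if every $\Sigma_i$ is a point, and is infinite otherwise.*

**(c)** *Let $M$ be a Euclidean domain, $V=0$, and $\Sigma$ finite. Near any solution with singular set $\Sigma$, in the same relative norm, the solution set is analytically equivalent to the zero set of a real-analytic germ $(\mathbb R^{K+l},0)\to(\mathbb R^l,0)$, for some $l\ge0$.*

**Corollary.** *Let $(M,g)$ be closed, with scalar curvature $R_g\ge0$ and $R_g\not\equiv0$. If $0<\dim\Sigma_i\le\frac{n-2}2$ for all $i$, then $M\setminus\Sigma$ carries an infinite-dimensional family of complete conformal metrics of constant positive scalar curvature.*

*Proof.* Take $p=\frac{n+2}{n-2}$ and $V=\frac{n-2}{4(n-1)}R_g$. The metrics $\tilde u^{2/a}g$ have constant positive scalar curvature. They are complete because $\int_0 s^{-1}|\log s|^{-1/2}\,ds=\infty$. ∎

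These statements contain Theorems 1–4 of Mazzeo and Pacard [MP], in the numbering of the arXiv version, with two clarifications.

- Parts (b) and (c) make precise their assertion that the solution space is locally a $K$-dimensional real-analytic variety. As in [MP, §10.1], $K$ is the Fredholm index, and it is the actual dimension wherever the linearization is onto.
- Their Theorem 3 also allows $R_g\equiv0$, but this case must be excluded. The conformal factor would be positive and strictly superharmonic off the polar set $\Sigma$. It would extend superharmonically to the closed manifold $M$ and so be constant, a contradiction.

### Previous results

For $p$ at or near the lower endpoint, singular solutions were constructed by Pacard [P1, P2], Rébaï [R] and Chen–Lin [CL]. Chan–DelaTorre [CD] gave a simpler construction at the endpoint, in weighted $L^\infty$ spaces. For these exponents the radial singular solution is stable. Stability fails in the upper part of the range.

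The full range is due to [MP]. There $\Sigma$ is of class $C^{3,\alpha}$, and the endpoint is stated but the proof is written for $p>N_i/(N_i-2)$. That proof uses:

- the pseudodifferential edge calculus [M] in weighted Hölder and $L^2$ spaces;
- a two-parameter continuity argument for the first spherical harmonics;
- several blow-up arguments and an auxiliary fourth-order operator, to obtain a uniformly bounded right inverse.

Ao et al. [A+] extended the method to fractional operators and simplified some of its steps. The same scheme underlies recent work on boundary singularities [AKW]. For the Yamabe equation on the round sphere, Li and Zhang [LZ] treat all closed sets with at least two points and Hausdorff dimension below $\frac{n-2}2$, by iterated gluing of Delaunay ends. Their theorem does not cover other exponents or backgrounds. To my knowledge, the proof in [MP] has remained the simplest one for the full theorem.

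### What is new

The proof below uses none of the three tools just listed. They are replaced by three observations.

1. On functions that are odd under a normal reflection, the linearized integral operator is a contraction in a suitable weight. Above the endpoint, the weight is the geometric mean of two explicit functions and the ratio is $\sqrt{p(N-2)/(N+2)}$.
2. On normally radial functions, tangential frequencies much larger than $1/d$ contribute little. For the other frequencies, the equation can be integrated towards $\Sigma$ like an ODE.
3. The curved kernel is close to the flat kernel in total variation, so the right inverse transfers directly.

As by-products, $C^1$ regularity of $\Sigma$ suffices, and endpoint and non-endpoint components are treated together.

The plan of dilating a radial profile and perturbing it comes from [MP], as does the use of the translation Jacobi field. The profile is classical [GS, Av]. Integral formulations of gluing appear in [AWY]. The reflected kernel is that of the moving-plane method [CLO]. Geometric means of supersolutions, and one-sided integration of low modes (cf. [CHS]), are familiar devices.

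Parts (a) and (b) use only textbook analysis, including the following facts. Here $\Gamma(z)=c_n|z|^{2-n}$ is the Newtonian kernel.

- **(G1)** $0<G(z,z')\le C\operatorname{dist}(z,z')^{2-n}$ in the interior. Moreover $G(z,z')\operatorname{dist}(z,z')^{n-2}\to c_n$ as $z,z'$ tend to the same interior point.
- **(G2)** If $f\ge0$ and $f\not\equiv0$, then $Gf\ge c\,G1$ for some $c=c(f)>0$, by Hopf's lemma.

Part (c) also uses the classification of isolated singularities, stated in §5. Unmarked norms are $L^\infty$ norms or the corresponding operator norms.

## 2. The profile

Fix $N\in\{N_1,\dots,N_K\}$. Write $z=(x,y)\in\mathbb R^N\times\mathbb R^{k}$ with $k=n-N$. Put $r=|x|$ and $t=-\log r$; a dot denotes $\partial_t$. With $b=N-2-a$, the hypothesis on $p$ reads $0\le b<a$.

For a positive function $U(r)=r^{-a}v(t)$, set
$$F=-\Delta U,\qquad m=-\frac{rU'}U=a+\frac{\dot v}v,\qquad q=\frac{r^2F}U=m(N-2-m)-\dot m.$$
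We also use the abbreviations
$$\omega=\frac{(p-1)q}{N-2},\qquad \beta=2(N-2-m)+\omega .$$

**The case $b>0$.** We choose $U$ with $F=U^p$, that is,
$$\ddot v+(a-b)\dot v-ab\,v+v^p=0.$$
The origin is a saddle with exponents $b$ and $-a$. Take the positive branch of its unstable manifold, so that $v\to0$ and $\dot v/v\to b$ as $t\to-\infty$. The energy
$$\tfrac12\dot v^2-\tfrac{ab}2v^2+\tfrac1{p+1}v^{p+1}$$
starts from $0$ and has derivative $-(a-b)\dot v^2$, so it is negative. Hence $v$ stays positive and bounded, and $|\dot v/v|<\sqrt{ab}<a$. By LaSalle's principle, $v^{p-1}\to ab$ and $\dot v\to0$ as $t\to+\infty$. Thus
$$(m,q)\to(N-2,0)\ \text{ as }t\to-\infty,\qquad (m,q)\to(a,ab)\ \text{ as }t\to+\infty.\tag{2}$$

**The case $b=0$.** An explicit approximate solution suffices. Put
$$v=\Big(\frac{a^2}{2\ell}\Big)^{a/2},\qquad \ell=\log(\Lambda+e^t),\qquad \sigma=\dot\ell\in(0,1).$$
Then
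$$m=a-\frac{a\sigma}{2\ell},\qquad q=\frac{a\sigma}{2\ell}\Big(m+1-\sigma-\frac\sigma\ell\Big).$$
Fix $\Lambda$ so large that, for all $t$,
$$0<q\le\frac{N-1}{2p},\qquad \beta\le\frac{N-2}4.\tag{3}$$
Since $v^{p-1}=a^2/(2\ell)$, we have $F/U^p=q/v^{p-1}\to1$ as $r\to0$.

**Common properties.** In both cases $m\ge m_0>0$ and $0<q\le C$. Also $U=o(r^{2-N})$ as $r\to0$, and $U\to0$ as $r\to\infty$. The divergence theorem gives
$$\int_{|x|<r}F\,dx=|S^{N-1}|\,m\,r^{N-2}U(r).\tag{4}$$
By Newton's formula for radial potentials, $U$ is therefore the potential of $F$ in $\mathbb R^N$. The mass inside radius $r$ contributes $mU/(N-2)$ to $U(r)$, so $m<N-2$. Integrating $\Gamma$ in $y$ gives the Newtonian kernel of $\mathbb R^N$. We conclude that
$$U=\Gamma*F\ \text{ in }\mathbb R^n,\qquad \Big(\frac r{r'}\Big)^{N-2}\le\frac{U(r')}{U(r)}\le\Big(\frac r{r'}\Big)^{m_0}\quad\text{for }r\le r'.\tag{5}$$

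The dilates $\lambda^{-a}U(r/\lambda)$ correspond to translates of $v$. Given $\delta>0$, for every small $\varepsilon>0$ there is a dilate such that
$$U(\delta)=\varepsilon,\qquad\text{and}\qquad F/U^p\to1\ \text{ uniformly for bounded $r$ as }\varepsilon\to0.\tag{6}$$
Indeed, let $\lambda\to0$ if $b>0$, and $\lambda\to\infty$ if $b=0$.

For $w=w(t,y)$, direct calculation gives
$$\frac{r^2}U\big(\Delta(Uw)+pFw\big)=\mathcal Dw+e^{-2t}\Delta_yw,\tag{7}$$
where
$$\mathcal D=\partial_t^2+(2m-N+2)\partial_t+(p-1)q.$$

**Lemma 1.** *There are $C,c>0$ such that every solution of $\mathcal Dw=0$ satisfies*
$$|w(t)|+|\dot w(t)|\le Ce^{-c\int_\tau^tq}\big(|w(\tau)|+|\dot w(\tau)|\big)\qquad\text{for }t\ge\tau.$$

*Proof.* With $\zeta=\dot w+(N-2)w$, the equation becomes
$$\dot\zeta=-\omega\zeta+\beta\dot w,\qquad \ddot w=-\omega\zeta-(N-2-\beta)\dot w.$$
Let $E=2|\zeta|+|\dot w|$. Since $0<\omega\le\beta$, on any interval where $\beta\le(N-2)/4$ we have, almost everywhere,
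$$\dot E\le-\omega|\zeta|-(N-2-3\beta)|\dot w|\le-\tfrac12\omega E.$$
By (3), this proves the lemma when $b=0$.

When $b>0$, it proves the estimate near $-\infty$, by (2). Near $+\infty$ the coefficients of $\mathcal D$ tend to the positive constants $a-b$ and $(p-1)ab$. The equation is therefore uniformly exponentially stable there, which suffices because $q$ is bounded. The remaining compact interval only changes $C$. ∎

## 3. The flat linear problem

On $L^\infty(\mathbb R^n)$ define
$$Pf=U^{-1}\,\Gamma*(Ff),\qquad A=pP.$$
By (5), $P1=1$, so the kernel $P(z,\cdot)$ is a probability measure.

**Proposition 2.** *The operator $I-A$ has a bounded right inverse on $L^\infty(\mathbb R^n)$.*

Dilating $U$ conjugates $A$ by an isometry, so the same bound then holds for all dilates.

We need two preliminary facts. The first is that, for bounded $w$ and $g$,
$$-\Delta(Uw)=Fg\ \text{ in }\{r>0\}\quad\Longrightarrow\quad w=Pg.\tag{8}$$
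Indeed, $U(w-Pg)$ is harmonic in $\{r>0\}$ and is $O(U)$. Cutting off a test function at $r\sim s$ causes an error $O(s^{-2}\int_{|x|<s}U\,dx)=o(1)$, so this function is harmonic on $\mathbb R^n$. Its averages over large balls tend to zero, so it vanishes.

The second is
$$\int|\nabla\Gamma(z-z')|\,(r+r')\,F(r')\,dz'\le CU(r).\tag{9}$$
To see this, integrate in $y'$, which replaces $|\nabla\Gamma|$ by $C|x-x'|^{1-N}$. Where $|x-x'|\ge r/2$, we have $r+r'\le5|x-x'|$, and (5) applies. Where $|x-x'|<r/2$, use $F(r')\le CU(r)/r^2$. In particular,
$$|\nabla(UAf)|\le C\|f\|\,U/r.\tag{10}$$

Let $\Pi$ be the operator of averaging over the spheres $\{|x|=r\}\times\{y\}$. It commutes with $A$, so we may treat its kernel and its range separately.

### The nonradial part

**Lemma 3.** *There is $\kappa<1$ such that $\|(I-\Pi)A^j\|\le C\kappa^j$ for all $j\ge0$. The same holds for $A^\delta=1_{\{r\le\delta\}}A\,1_{\{r\le\delta\}}$.*

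*Proof.* Fix a unit vector $e\in\mathbb R^N$. Put $s=x\cdot e$ and $H=\{s>0\}$, and let $z^*$ be the reflection of $z$ in $\partial H$. On odd functions, $A$ acts in $H$ as the positive operator
$$A_Hg(z)=\frac p{U(r)}\int_H\big(\Gamma(z-z')-\Gamma(z^*-z')\big)F(r')g(z')\,dz'.$$
The bracket is the Green function of $H$. By the maximum principle on bounded domains exhausting $H$,
$$\phi\ge0\ \text{ and }\ -\Delta\phi\ge pFg\ge0\ \text{ in }H\quad\Longrightarrow\quad A_Hg\le\phi/U.\tag{11}$$

We claim that there is a function $h\asymp s/r$ on $H$ with $A_Hh\le\kappa h$.

Suppose first that $b>0$, so that $F=U^p$. Put
$$h_1=\frac{ms}{r^2},\qquad h_2=\Big(\frac{N+2}p-m\Big)s,\qquad \kappa^2=\frac{p(N-2)}{N+2}<1.$$
The function $\phi_1=-\partial_eU=Uh_1$ satisfies $-\Delta\phi_1=pFh_1$. Next let
$$Y=rU'+(N-2)U=(N-2-m)U>0,\qquad \phi_2=sY.$$
Since $Y'=-rF$ and $rF'=-pmF$,
$$-\Delta\phi_2=-s\Big(Y''+\frac{N+1}rY'\Big)=s\big((N+2)F+rF'\big)=pFh_2.$$
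Thus (11) gives
$$A_Hh_1\le h_1,\qquad A_Hh_2\le(N-2-m)s\le\kappa^2h_2.$$
By Cauchy–Schwarz, $h=\sqrt{h_1h_2}$ satisfies $A_Hh\le\kappa h$. Also $h\asymp s/r$, because $m_0\le m<N-2<(N+2)/p$.

If $b=0$, take $h=s/r$. By (3),
$$-\Delta(Uh)=\Big(1+\frac{N-1}q\Big)Fh\ge2pFh,$$
so (11) gives the claim with $\kappa=1/2$.

Now let $f\in L^\infty$. Integrating (10) along a great-circle arc from $z$ to $z^*$ gives
$$|Af(z)-Af(z^*)|\le C\|f\|\,s/r\le C\|f\|\,h(z)\qquad\text{in }H.$$
Since $A$ commutes with the reflection, the claim yields
$$|A^{j+1}f(z)-A^{j+1}f(z^*)|\le C\kappa^j\|f\|,$$
uniformly in $e$. Any two points of a sphere $\{|x|=r\}\times\{y\}$ are exchanged by such a reflection, so the lemma follows for $A$. Radial cutoffs preserve parity and only decrease the kernel of $A_H$, so the proof also applies to $A^\delta$. ∎

Consequently $\sum_{j\ge0}A^j$ converges on $\ker\Pi$ and inverts $I-A$ there.

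### The radial part

Let $f=f(t,y)$ be bounded. Fix a real Schwartz function $\psi$ on $\mathbb R^k$ with integral $1$ and compactly supported Fourier transform. For $\theta>0$ put
$$Sf(t,y)=\int\psi(\zeta)\,f(t,y-\theta r\zeta)\,d\zeta.$$
If $k=0$, read $S=I$ and $\Delta_y=0$.

In the integral defining $ASf$, move the translation by $\theta r'\zeta$ onto $\Gamma$. For fixed $x'$, this changes $\Gamma$ in $L^1(dy')$ by at most $\theta r'|\zeta|\int|\nabla\Gamma|\,dy'$. Hence (9) gives
$$\|Af-ASf\|\le C\theta\|f\|\le\tfrac12\|f\|,\tag{12}$$
once we fix $\theta$ small enough.

We now solve $(I-A)w=ASf$ exactly. Write $\psi=\tilde\psi*\psi$ with $\tilde\psi$ Schwartz. Then $\Delta^j\psi=(\Delta\tilde\psi)^{*j}*\psi$, which gives Bernstein's inequality
$$\|g_j\|\le C(C\theta^{-2})^j\|f\|,\qquad\text{where } g_j=(-e^{-2t}\Delta_y)^jSf.\tag{13}$$

For $t\ge\tau$, let $Z_0(t,\tau)$ solve $\mathcal DZ_0=0$ in $t$, with $Z_0=0$ and $\partial_tZ_0=1$ at $t=\tau$. Define
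$$Z_j(t,\tau)=\int_\tau^tZ_0(t,t')\,e^{-2(t'-\tau)}\,Z_{j-1}(t',\tau)\,dt'\qquad(j\ge1).$$
Written out, $Z_j$ is an integral over $\tau<t_1<\dots<t_j<t$. On this set $\prod_i e^{-2(t_i-\tau)}$ has integral at most $1/j!$. Lemma 1 therefore gives
$$|Z_j(t,\tau)|+|\partial_tZ_j(t,\tau)|\le\frac{C^{j+1}}{j!}\,e^{-c\int_\tau^tq}.$$
Set
$$w_j(t,y)=-p\int_{-\infty}^tZ_j(t,\tau)\,q(\tau)\,g_j(\tau,y)\,d\tau.$$
Since $\int_{-\infty}^tq(\tau)e^{-c\int_\tau^tq}\,d\tau\le1/c$, it follows from (13) that
$$\|w_j\|\le C\,\frac{(C\theta^{-2})^j}{j!}\,\|f\|.$$
Thus $w=\sum_jw_j$ converges uniformly, and $Bf:=w$ defines a bounded linear operator on the range of $\Pi$.

By Duhamel's formula, $\mathcal Dw_0=-pqSf$ and $\mathcal Dw_j=-e^{-2t}\Delta_yw_{j-1}$ for $j\ge1$. Summing in the sense of distributions gives
$$\mathcal Dw+e^{-2t}\Delta_yw=-pqSf.$$
By (7) this says $-\Delta(Uw)=pF(w+Sf)$, and by (8) we get $w=A(w+Sf)$. Therefore
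$$(I-A)(I+B)=I-(A-AS).$$
The right side is invertible by (12). Hence $I-A$ also has a bounded right inverse on the range of $\Pi$. This proves Proposition 2. ∎

## 4. Existence: proof of (a)

We choose three small parameters in the order $\eta,\delta,\varepsilon$. Constants written $C$ or $O(\cdot)$ are independent of all three.

### Charts and the approximate solution

Every point of $\Sigma_i$ is the centre of a $C^1$ chart $(x,y)\in\mathbb R^{N_i}\times\mathbb R^{n-N_i}$ in which $\Sigma=\{x=0\}$ and whose differential at the centre is an isometry. By (G1), after shrinking the chart,
$$\frac{d(z)}{|x|},\quad\frac{\operatorname{dist}(z,z')}{|z-z'|},\quad\frac{d\mathrm{vol}}{dz},\quad\frac{G(z,z')}{\Gamma(z-z')}\ \in\ [1-\eta,1+\eta].\tag{14}$$

Cover $\Sigma$ by finitely many such charts $O_j$. Choose continuous $\chi_j\ge0$, compactly supported in $O_j$, with $\sum\chi_j=1$ near $\Sigma$. For use in §5, arrange that $O_1$ is centred on a component of largest dimension and that $\chi_1=1$ near its centre. If $\Sigma$ is finite, use disjoint normal-coordinate charts, one for each point.

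Choose $\rho\in(0,1)$ so small that:

- $\sum_j|\chi_j(z)-\chi_j(z')|\le\eta$ whenever $\operatorname{dist}(z,z')\le2\rho$;
- for $z\in\operatorname{supp}\chi_j$, the chart $O_j$ contains the geodesic ball $B(z,2\rho)$ and the coordinate ball $\{|z'-z|\le\rho\}$.

For $\delta\ll\rho$, the set $T=\{d\le\delta\}$ is a disjoint union of tubes $T_i$ around the $\Sigma_i$, and $\sum\chi_j=1$ on $T$. Let $U_i$ be the profile for $N_i$, dilated as in (6) so that $U_i(\delta)=\varepsilon$. Define
$$W=\sum_i1_{T_i}U_i(d),\qquad \bar u=G(W^p),\qquad Qf=\bar u^{-1}G(W^pf).$$
Then $Q$ is positive, $Q1=1$, and $Qf$ depends only on $f|_T$. Let $P_j$ be the operator of §3 for the profile belonging to $O_j$.

**Lemma 4.** *If $\delta$ and then $\varepsilon$ are small enough, then $\bar u=(1+O(\eta))W$ on $T$. Moreover, for all $g_j\in L^\infty(\mathbb R^n)$,*
$$\Big\|Q\Big(\sum_j\chi_jg_j\Big)-\sum_j\chi_jP_jg_j\Big\|_{L^\infty(T)}\le C\eta\max_j\|g_j\|.\tag{15}$$

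*Proof.* Fix $z\in(T\setminus\Sigma)\cap\operatorname{supp}\chi_j$, and write $U,F$ for the profile and source in this chart. Put $E_z=T\cap B(z,2\rho)$. We compare the probability measure $P_j(z,\cdot)$ with
$$\mu_z=W(z)^{-1}G(z,z')W(z')^p\,d\mathrm{vol}(z').$$
On $E_z$ their densities have ratio $1+O(\eta)$, by (5), (6) and (14). We claim that both have mass $O(\eta)$ outside $E_z$.

Applying (4) in each chart gives $\int_MW^p\le C_\eta\delta\varepsilon$. Since $W(z)\ge\varepsilon$, (G1) gives
$$\mu_z(M\setminus E_z)\le C_\eta\rho^{2-n}\delta.$$

For $P_j$, note that $|x|\le2\delta$, so $U(|x|)\ge U(2\delta)\ge\varepsilon/C$. There are two regions to consider.

- *The region $|z'-z|\ge\rho$.* Put $\tilde z=(\rho x/|x|,y)$. Then $|\tilde z-z'|\le2|z-z'|$, so $\Gamma(z-z')\le2^{n-2}\Gamma(\tilde z-z')$. By (5), this region has mass at most $2^{n-2}U(\rho)/U(2\delta)\le C(\delta/\rho)^{m_0}$.
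- *The region $|z'-z|<\rho$, $z'\notin T$.* Here $\delta/2\le|x'|\le2\rho$, so $F\le C\varepsilon^p$ by (5) and (6). This region has mass at most $C\varepsilon^{p-1}$.

Taking $\delta$ and then $\varepsilon$ small proves the claim. In particular, $\bar u(z)/W(z)=\mu_z(M)=1+O(\eta)$.

The kernel of $Q$ at $z$ is $\mu_z/\mu_z(M)$. To obtain (15), restrict all integrals to $E_z$, replace $\chi_j(z')$ by $\chi_j(z)$, and compare densities. Since $\sum\chi_j=1$ on $T$, each step costs $O(\eta)\max_j\|g_j\|$, whatever the number of charts. ∎

### The right inverse

Let $L$ denote $I-pQ$ acting on $L^\infty(T)$. Given $f\in L^\infty(T)$, use Proposition 2 to solve
$$(I-pP_j)g_j=1_{O_j\cap T}\,f$$
with $g_j$ linear in $f$ and $\|g_j\|\le C\|f\|$. By (15),
$$\Big\|L\Big(\sum_j\chi_jg_j\Big)-f\Big\|\le C\eta\|f\|.$$
For small $\eta$, a Neumann series gives a right inverse $R_T$ of $L$ with $\|R_T\|\le C$.

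For $f\in L^\infty(M)$, set
$$Rf=f+pQR_T(f|_T).$$
On $T$ this equals $R_T(f|_T)$. Hence $(I-pQ)R=I$ on $L^\infty(M)$, and $\|R\|\le C$.

### The nonlinear equation

Put $\tilde Qf=\bar u^{-1}G(\bar u^pf)$. For $\|w\|<1$, the function $u=\bar u(1+w)$ is a solution exactly when
$$\Phi(w):=1+w-\tilde Q\big((1+w)^p\big)=0.$$

Outside $T$ we have $(-\Delta+V)\bar u=0$. Also $\bar u\ge\varepsilon/2$ on $T$ and $\bar u\le2\varepsilon$ on $\partial T$. The maximum principle and (G2) give
$$\bar u\le2\varepsilon\ \text{ off }T,\qquad \bar u\ge\frac\varepsilon2\,\frac{G1_T}{\|G1_T\|}\ge c_\delta\,\varepsilon\,G1\ \text{ on }M.$$
Thus $|\bar u^p-W^p|\le C\eta W^p+(2\varepsilon)^p$ on $M$. For small $\varepsilon$ it follows that
$$\|\tilde Q-Q\|\le C\eta+C_\delta\varepsilon^{p-1}\le C\eta.$$
Consequently, for $\|w\|\le\frac12$,
$$\|\Phi(0)\|\le C_1\eta,\qquad \|D\Phi(w)-(I-pQ)\|\le C(\eta+\|w\|).\tag{16}$$

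For small $\eta$, the map $f\mapsto f-\Phi(Rf)$ is therefore a $\frac12$-contraction of the ball $\{\|f\|\le2C_1\eta\}$ into itself. Its fixed point gives a zero $w=Rf$ of $\Phi$ with $\|w\|\le C\eta$.

The function $u=\bar u(1+w)$ is positive, lies in $L^p$, and satisfies $u=G(u^p)$. It is locally bounded off $\Sigma$, so elliptic regularity applies there. On $T$ we have $u=(1+O(\eta))W$, which gives the stated blow-up rates. This proves (a). ∎

## 5. The space of solutions

### Proof of (b)

We use an elementary fact. If $L_0R_0=I$ and $\|R_0\|\,\|L_1-L_0\|<1$, then
$$L_1=L_0\big(I+R_0(L_1-L_0)\big),\tag{17}$$
and the second factor is invertible. Hence $L_1$ has a bounded right inverse, and $\ker L_1\cong\ker L_0$.

By the binomial series, $\Phi$ is real-analytic on $\{\|w\|<1\}$. By (16) and (17), its derivative at the zero found above has a bounded right inverse. The analytic implicit function theorem shows that $\Phi^{-1}(0)$ is locally a real-analytic manifold modelled on $\ker(I-pQ)$. Restriction to $T$ identifies this kernel with $\ker L$, the inverse map being $pQ$. It remains to compute $\dim\ker L$.

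**Some component has positive dimension.** Work with the profile of $O_1$. For $\xi>0$, the equation
$$\varphi''+\frac{N-1}r\varphi'+\Big(\frac{pq}{r^2}-\xi^2\Big)\varphi=0$$
is asymptotic to $\varphi''=\xi^2\varphi$ as $r\to\infty$, so it has a nonzero exponentially decaying solution. The quotient $h_\xi=\varphi/U$ is bounded as $r\to\infty$, by (5). It satisfies $\mathcal Dh_\xi=\xi^2e^{-2t}h_\xi$, so Lemma 1 and Gronwall's inequality show that it is also bounded as $r\to0$. Normalize it by $\|h_\xi\|=1$.

By (7) and (8), $w_\xi=h_\xi(r)\cos(\xi y_1)$ satisfies $w_\xi=pP_1w_\xi$. Applying (10) to the $y_1$-derivative gives
$$|h_\xi(r)|\le\frac C{\xi r}.$$
Hence the functions $f_\xi=\chi_1w_\xi|_T$ have norm $1$ for large $\xi$, and they tend to zero locally uniformly off $\Sigma$ as $\xi\to\infty$. We can thus choose an infinite sequence of them with mutual distances at least $3/4$.

By (15), $\|Lf_\xi\|\le C\eta$. So $f_\xi-R_TLf_\xi$ lies in $\ker L$ and is within $C\eta\le1/4$ of $f_\xi$. Therefore $\ker L$ contains a bounded, $\frac14$-separated infinite sequence, and it is infinite-dimensional.

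**All components are points.** Now $T_i=\{r\le\delta\}$ in the chosen charts. Taking $g_i=1_{T_i}f$ in (15) gives
$$\Big\|L-\bigoplus_{i=1}^K(I-A_i^\delta)\Big\|\le C\eta,$$
where $A_i^\delta$ is the truncated operator of Lemma 3 acting on $L^\infty(T_i)$. By (17), the direct sum is onto and its kernel is isomorphic to $\ker L$.

Suppose that $w=A^\delta w$. By Lemma 3, $w$ is radial. The potential $p\,\Gamma*(1_{\{r\le\delta\}}Fw)$ equals $Uw$ for $r\le\delta$, is $C^1$ across $r=\delta$, and is a multiple of $r^{2-n}$ outside. Hence
$$\mathcal Dw=0\ \text{ for }r<\delta,\qquad (r^{n-2}Uw)'=0\ \text{ at }r=\delta.\tag{18}$$
Conversely, a solution of (18) is bounded, by Lemma 1. Extend $Uw$ to $r>\delta$ as a multiple of $r^{2-n}$. The extended $w$ is bounded by (5), and (8) gives $w=A^\delta w$ on $\{r\le\delta\}$.

The solutions of (18) form a one-dimensional space. Therefore $\dim\ker L=K$. ∎

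### Proof of (c)

We use the classification of isolated singularities, due to Gidas–Spruck [GS] and, at the endpoint, Aviles [Av]; see also [CGS].

> Let $u>0$ solve $-\Delta u=u^p$ in a punctured ball of $\mathbb R^n$, with a nonremovable singularity at $0$. If $\frac n{n-2}<p<\frac{n+2}{n-2}$, then $r^au\to\big(a(n-2-a)\big)^{a/2}$ as $r\to0$. If $p=\frac n{n-2}$, then $r^a|\log r|^{a/2}u\to(a^2/2)^{a/2}$.

Thus any solution $u$ with singular set $\Sigma$ satisfies $u/W\to1$ at $\Sigma$. Put $Q_uf=u^{-1}G(u^pf)$. The nearby solutions $u(1+w)$ correspond to the zeros of the analytic map
$$w\mapsto1+w-Q_u\big((1+w)^p\big),$$
whose derivative at $0$ is $I-pQ_u$.

Let $\mathcal A=\bigoplus_iA_i^\delta$, extended by zero to $L^\infty(M)$. By the proof of (b), $I-\mathcal A$ is Fredholm of index $K$. We claim that $\mathcal C=pQ_u-\mathcal A$ is compact. Let $\zeta_s$ be the indicator function of $\{d\le s\}$.

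First, $\|\zeta_s\mathcal C\zeta_s\|\to0$ as $s\to0$. Indeed, when both variables are near the same point of $\Sigma$, the two kernels have ratio $1+o(1)$. The interaction between different points contributes at most $C\|u^p\|_{L^1}/\inf_{\{d\le s\}}u=o(1)$.

Second, $\mathcal C(1-\zeta_s)$ and $(1-\zeta_s)\mathcal C$ are compact. For $\|f\|\le1$, the potentials in the first operator have uniformly bounded sources, so they are bounded in $C^{1,1/2}(M)$. Those in the second are bounded in $C^{1,1/2}(\{d\ge s\})$. The Arzelà–Ascoli theorem gives compactness in $C^1$. Division by $u$ is bounded from $C^1$ functions vanishing on $\partial M$ into $L^\infty$, by Hopf's lemma, and division by $U_i$ is bounded on $T_i$.

Hence $\mathcal C$ is a norm limit of compact operators, and $I-pQ_u$ is Fredholm of index $K$. Lyapunov–Schmidt reduction gives (c), with $l$ the dimension of its cokernel. ∎
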